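# Nonlinear Stability of Solitons Moving at Any Velocity in Bose-Einstein Condensates with Helicoidal Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an attractive Bose-Einstein condensate with helicoidal spin-orbit (SO) coupling and arbitrary Zeeman splitting supports freely moving, linearly stable solitons for every velocity and every number of atoms. Outside a discrete set of atom numbers, these solitons form finitely many analytic families, and each soliton is nonlinearly stable for all time against arbitrary small perturbations of finite energy. No parameter is required to be small, and no spectral or slope condition is assumed. We also prove that a second moving soliton exists in an explicit domain, and we find the exact velocity at which the spin of the stable solitons is reversed.

---

A soliton crossing a periodic medium usually sheds radiation and slows down [1]. Kartashov and Konotop [2] found an exception in a condensate whose SO coupling has the shape of a helix. Without Zeeman splitting their model reduces to the Manakov system, a property later extended to general gauge potentials [3]. With Zeeman splitting this reduction is lost. For that case Ref. [2] computed two families of moving solitons at selected parameter values, and found numerically that the family emerging from the linear spectrum is stable.

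In this Letter we establish the existence and stability of moving solitons for all values of the coupling, the splitting and the velocity. The stability is nonlinear: a perturbed soliton keeps its shape, and nearly keeps its velocity, forever. The model is the Gross-Pitaevskii equation of Ref. [2],

$$
i\Psi_t=\tfrac12[p+\alpha A(x)]^2\Psi+\tfrac{\Delta}{2}\sigma_3\Psi-|\Psi|^2\Psi,\qquad A=\sigma_1\cos2\kappa x+\sigma_2\sin2\kappa x. \tag{1}
$$

Here $p=-i\partial_x$, $|\Psi|^2=\Psi^\dagger\Psi$, $\alpha,\Delta>0$, and $\kappa$ is real. The value $\kappa=0$ gives uniform SO coupling [4].

Bright solitons of this and related models have been studied by multiscale expansions and simulations [5–7]. Rigorous results are available for stationary ground states in traps [8]. We know of no earlier proof that a moving soliton of Eq. (1) is stable at $\Delta\ne0$. Each of the two standard methods leaves a gap. The Cazenave-Lions method [9] controls only the distance to the *set* of energy minimizers, so it does not prevent a drift between different profiles. The Grillakis-Shatah-Strauss theory [10] needs spectral and slope conditions that have not been verified for Eq. (1).

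We close this gap by showing that a minimizer is locally determined by its chemical potential and by one angle, the direction of the spinor at its center. This reduction is the main new step. Several other ingredients are borrowed:

- Taking moduli in Fourier space was developed for scalar equations in Refs. [11].
- The link between energy and action minimizers is from Refs. [12].
- Cutting a function and invoking unique continuation is in the spirit of Ref. [13].
- Stability through isolation of minimizers has been obtained for scalar equations, in particular by using analyticity [14].

We use the rotating frame of Ref. [2], followed by a boost and a constant spin rotation. Let $k=\sqrt{\alpha^2+\kappa^2}$. Choose a real orthogonal matrix $R$ with $R^T(\alpha\sigma_1-\kappa\sigma_3)R=k\sigma_3$ and $R^T(\kappa\sigma_1+\alpha\sigma_3)R=-k\sigma_1$. The substitution

$$
\Psi=e^{-i\kappa x\sigma_3}R\,e^{ivx-i(v^2+k^2)t/2}\,u(x-vt,t)
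$$

turns Eq. (1) into

$$
iu_t=Hu-|u|^2u,\qquad H=\tfrac12p^2+(kp+\delta)\sigma_3-b\sigma_1, \tag{2}
$$

$$
\delta=kv-\frac{\kappa\Delta}{2k},\qquad b=\frac{\alpha\Delta}{2k}>0 .
$$

A soliton of velocity $v$ is a solution $u=e^{-i\mu t}\phi$, where $\phi\in H^1=H^1(\mathbb R;\mathbb C^2)$ is nonzero and

$$
(H-\mu)\phi=|\phi|^2\phi. \tag{3}
$$

Both densities $|\Psi_{1,2}|^2$ then move rigidly. The linear spectrum begins at

$$
\mu_0=\min_q\left[\tfrac12q^2-\sqrt{(kq+\delta)^2+b^2}\right].
$$

Equation (3) is invariant under translations, phase rotations and $\mathcal{PT}:\phi(x)\mapsto\phi^*(-x)$.

We write $\langle u,w\rangle=\mathrm{Re}\int u^\dagger w\,dx$ and

$$
N=\int|u|^2dx,\quad W=\int|u|^4dx,\quad E=\langle u,Hu\rangle-\tfrac12W,\quad Q=\langle u,(H-\mu)u\rangle .
$$

Since $W\le N\|u\|_\infty^2\le N^{3/2}\|u_x\|_2$, upper bounds on $N$ and $E$ bound the $H^1$ norm. Equation (2) is globally well posed in $H^1$ and conserves $N$ and $E$, by the standard argument [15].

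***Solitons at fixed chemical potential.*** For $\mu<\mu_0$, the norm $\sqrt Q$ is equivalent to that of $H^1$. Therefore

$$
S=\inf_{u\ne0}Q(u)/\sqrt{W(u)} \tag{4}
$$

is positive. A minimizer of (4), scaled so that $Q=W=S^2$, solves Eq. (3). We call it a *ground state*. We call it *centered* if both components of its Fourier transform $\hat\phi$ are positive everywhere.

**Theorem 1.** *For every $v$ and every $\mu<\mu_0$, ground states exist. Each is centered after a translation and a phase rotation, and is then $\mathcal{PT}$-symmetric. There are only finitely many centered ground states.*

We first prove existence. Take a minimizing sequence with $W(u_n)=1$. It is bounded in $H^1$, so $\max|u_n|$ stays away from zero. After moving the maxima to $x=0$, a subsequence has a weak limit $u\ne0$. Put $\tau=W(u)\in(0,1]$. The Brezis-Lieb lemma [16] states that $W(u_n)=W(u)+W(u_n-u)+o(1)$, and quadratic forms split in the same way. Hence $S\ge S\sqrt\tau+S\sqrt{1-\tau}$. This forces $\tau=1$ and strong convergence.

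Next let $\phi$ be a ground state, and define $\phi^\sharp$ by $\hat\phi^\sharp_j=|\hat\phi_j|$. The only term of $Q$ that depends on the Fourier phases is $-2b\,\mathrm{Re}\int\hat\phi_1^*\hat\phi_2\,dq$. Also,

$$
W=\frac1{2\pi}\int\Big|\sum_j\int\hat\phi_j(q+r)\hat\phi_j^*(q)\,dq\Big|^2dr. \tag{5}
$$

Thus $Q(\phi^\sharp)\le Q(\phi)$ and $W(\phi^\sharp)\ge W(\phi)$. By minimality both are equalities, and $\phi^\sharp$ is a ground state.

In Fourier space Eq. (3) reads $\hat\phi=[H(q)-\mu]^{-1}F$, where $F$ is the transform of the integrable function $|\phi|^2\phi$. Hence $\hat\phi$ and $\hat\phi^\sharp$ are continuous. The matrix $H(q)-\mu$ is positive definite with off-diagonal entries $-b$, so all entries of its inverse are positive. It follows that both components of $\hat\phi^\sharp$ are positive on the same nonempty open set $\Omega$.

For $\phi^\sharp$, the function $F$ is a triple convolution of nonnegative functions. This gives $\Omega-\Omega+\Omega\subset\Omega$. An interval in $\Omega$ can therefore be tripled indefinitely, so $\Omega=\mathbb R$.

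Equality in $Q$ now shows that $\hat\phi_1$ and $\hat\phi_2$ have a common continuous phase $\vartheta(q)$. Equality in (5) shows that $\vartheta(q+r)-\vartheta(q)$ does not depend on $q$. So $\vartheta$ is affine, and $\phi=e^{i\gamma}\phi^\sharp(\cdot-y)$. A real Fourier transform is equivalent to $\mathcal{PT}$ symmetry.

We record three consequences.

1. A centered ground state has $\phi(0)=|\phi(0)|\,e_\theta$, where $e_\theta=(\cos\theta,\sin\theta)^T$ and $0<\theta<\pi/2$.
2. Its modulus is maximal at $x=0$, so no translations are needed in the existence argument. The set $\Gamma$ of centered ground states is therefore compact in $H^1$.
3. A $\mathcal{PT}$-symmetric ground state equals $\pm\phi^\sharp$, since $e^{i(\gamma-qy)}$ must be real for all $q$. It is centered if the components of $\phi(0)$ are positive.

It remains to show that $\Gamma$ is finite.

***Reduction to the spin angle.*** Linearization of Eq. (3) at a ground state gives the real-linear symmetric operator

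$$
Lw=(H-\mu-|\phi|^2)w-2\,\mathrm{Re}(\phi^\dagger w)\,\phi .
$$

It satisfies $L(i\phi)=0$ and $L\phi=-2|\phi|^2\phi$, so $\langle L\phi,\phi\rangle=-2W$. Expanding $Q\ge S\sqrt W$ to second order about $\phi$ gives

$$
\langle Lw,w\rangle\ge0\quad\text{on}\quad Y=\{w\in H^1:\langle L\phi,w\rangle=0\}. \tag{6}
$$

Let $X$ be the real space of $\mathcal{PT}$-symmetric functions in $H^1$. Its elements have $w(0)\in\mathbb R^2$. Let $X_\theta=\{w\in X:w(0)\in\mathbb Re_\theta\}$.

**Lemma.** *If $\phi\in\Gamma$ has angle $\theta$, then the form $\langle L\,\cdot,\cdot\rangle$ is nondegenerate on $X_\theta$.*

*Proof.* Suppose that $w\in X_\theta$ and $\langle Lw,f\rangle=0$ for all $f\in X_\theta$. In particular, $\langle Lw,w\rangle=\langle Lw,\phi\rangle=0$. Write $w=c\phi+w_0$ with $c$ real and $w_0(0)=0$.

The restrictions $w_\pm$ of $w_0$ to $\pm x>0$, extended by zero, belong to $H^1$. They are exchanged by $\mathcal{PT}$, so $w_+-w_-\in Y$. The form is local, so $\langle Lw_+,w_-\rangle=0$. By (6),

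$$
0\le\langle L(w_+-w_-),w_+-w_-\rangle=\langle Lw_0,w_0\rangle=-2c^2W .
$$

Thus $c=0$ and $w=w_++w_-$. By symmetry, $\langle Lw_+,w_+\rangle=0$ and $\langle Lw_+,\phi\rangle=0$.

So $w_+$ is a null vector of the nonnegative form (6). The Cauchy-Schwarz inequality gives $\langle Lw_+,Y\rangle=0$. Since $H^1=Y\oplus\mathbb R\phi$, we conclude that $Lw_+=0$. This is a regular linear ordinary differential equation, and $w_+$ vanishes for $x<0$. Hence $w_+=0$ and $w=0$. ∎

Fix a centered ground state $\phi_*$ with parameters $(\theta_*,\mu_*)$. The real rotation $O_\theta=e^{-i(\theta-\theta_*)\sigma_2}$ maps $X_{\theta_*}$ onto $X_\theta$. Consider the action $I_\mu=E-\mu N$ evaluated at $O_\theta w$, with $w\in X_{\theta_*}$. It is analytic in $(w,\theta,\mu)$.

At $(\phi_*,\theta_*,\mu_*)$ its Hessian in $w$ is a coercive form plus a compact one, because $\phi_*$ decays at infinity. By the Lemma this Hessian is invertible. The analytic implicit function theorem [17] gives a locally unique critical point $\phi(\theta,\mu)$ of $I_\mu$ restricted to $X_\theta$, and it depends analytically on $(\theta,\mu)$.

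Set $\Lambda(\theta,\mu)=I_\mu(\phi(\theta,\mu))$. Stationarity on $X_\theta$ gives

$$
\partial_\theta\Lambda=I_\mu'(\phi)[-i\sigma_2\phi].
$$

The vector $-i\sigma_2\phi(0)$ is nonzero and perpendicular to $e_\theta$, so $X=X_\theta\oplus\mathbb R(-i\sigma_2\phi)$. Critical points in $X$ solve Eq. (3), because the gradient of $I_\mu$ at such a point is itself $\mathcal{PT}$-symmetric. Therefore the $\mathcal{PT}$-symmetric solitons near $(\phi_*,\mu_*)$ are exactly the functions $\phi(\theta,\mu)$ for which

$$
\partial_\theta\Lambda(\theta,\mu)=0. \tag{7}
$$

We can now finish the proof of Theorem 1. Suppose that $\partial_\theta\Lambda(\cdot,\mu_*)\equiv0$. Then all $\phi(\theta,\mu_*)$ are solitons with the same action as $\phi_*$. On solitons $Q=W=2I_\mu$, so they are ground states, and they are centered by consequence 3. In this case $\Gamma$ contains a curve through $\phi_*$ parametrized by the angle.

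If instead $\partial_\theta\Lambda(\cdot,\mu_*)\not\equiv0$, analyticity shows that $\phi_*$ is isolated in $\Gamma$.

The non-isolated points of $\Gamma$ form a compact set. If this set were nonempty, the angle would attain a maximum on it. But through each of its points passes a curve of non-isolated points along which the angle increases. So the set is empty, and the compact set $\Gamma$ is finite. This also proves that

$$
\partial_\theta\Lambda(\cdot,\mu_*)\not\equiv0\quad\text{at every centered ground state.} \tag{8}
$$

***Solitons at fixed number of atoms.*** The velocity scans of Ref. [2] were made at fixed chemical potential and gave bounded intervals of $v$. At fixed $N$ there is no such restriction. Let $e(N)$ be the infimum of $E$ at given $N$.

**Theorem 2.** *Let $v$ be arbitrary. For every $N>0$ the infimum $e(N)$ is attained, and every minimizer is a ground state for some $\mu<\mu_0$. Let $\mathcal M_N$ be the set of centered minimizers. There is a set $D=D(v)$ with no accumulation point in $(0,\infty)$ such that, on each interval of $(0,\infty)\setminus D$, the set $\mathcal M_N$ consists of finitely many branches analytic in $N$. On each branch $d\mu/dN\le-W/N^2<0$.*

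*Proof.* Let $\chi$ be a unit eigenvector of $H(q_0)$ with eigenvalue $\mu_0$, and let $g$ be a real Schwartz function with $\|g\|_2=1$. The function $\sqrt{N\epsilon}\,g(\epsilon x)e^{iq_0x}\chi$ has energy

$$
\mu_0N+\tfrac12\epsilon^2N\|g'\|_2^2-\tfrac12\epsilon N^2\|g\|_4^4 .
$$

Taking $\epsilon$ small shows that $e(N)<\mu_0N$.

A minimizing sequence is bounded in $H^1$, and $W(u_n)\ge2[\mu_0N-E(u_n)]$ stays away from zero. Move the maxima of $|u_n|$ to the origin. A subsequence then has a weak limit $u\ne0$, with $N(u)=\tau N$ and $0<\tau\le1$. Any $w$ with $N(w)=sN$, $0<s\le1$, satisfies

$$
E(w)=sE(w/\sqrt s)+\frac{1-s}{2s}W(w)\ge s\,e(N)+\frac{1-s}{2s}W(w).
$$

Apply this to $u$ and to $u_n-u$. The Brezis-Lieb splitting gives

$$
e(N)\ge e(N)+\frac{1-\tau}{2\tau}W(u).
$$

Hence $\tau=1$. The sequence converges in $L^2$ and $L^4$, and then in $H^1$ by convergence of the energy.

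Rescaling the amplitudes extends this conclusion:

(C) *If $N(u_n)\to N$ and $E(u_n)\to e(N)$, then, after moving the maxima to the origin, a subsequence converges in $H^1$ to a minimizer.*

A minimizer $\phi$ solves Eq. (3) with $\mu N=e(N)-W(\phi)/2<\mu_0N$. For any $w\ne0$, choosing $s$ with $N(sw)=N$ shows that

$$
\frac{Q(w)^2}{2W(w)}=\max_sI_\mu(sw)\ge e(N)-\mu N=\frac{Q(\phi)^2}{2W(\phi)} .
$$

So $\phi$ is a ground state, as in Refs. [12].

The function $e(N)/N$ is the infimum of $\langle w,Hw\rangle-NW(w)/2$ over $N(w)=1$. It is therefore concave and continuous. By (C), each $\mathcal M_N$ is compact, and $\mathcal M_N$ lies in any given neighborhood of $\mathcal M_{N_*}$ once $N$ is close to $N_*$. The chemical potential is a continuous function of the minimizer.

Fix $N_*$ and $\phi_*\in\mathcal M_{N_*}$. By (8), Eq. (7) is a nontrivial analytic equation in two real variables. Near $(\theta_*,\mu_*)$ its zero set consists of that point and finitely many disjoint half-branches. Each has an analytic parametrization by $s\in[0,s_0)$, by Puiseux's theorem [17].

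Along each half-branch, $N$ and $E$ are analytic in $s$. After shrinking $s_0$, either $N\equiv N_*$, or $dN/ds\ne0$ for $s>0$. In the second case $N$ is an analytic parameter for $s>0$, and $E$ is a convergent series in a fractional power of $|N-N_*|$.

Cover $\mathcal M_{N_*}$ by finitely many such neighborhoods. For $N\ne N_*$ close to $N_*$, every element of $\mathcal M_N$ lies on one of finitely many half-branches of the second kind. On a given side of $N_*$, any two of their energy series either coincide or are strictly ordered near $N_*$. So on each side $\mathcal M_N$ consists exactly of the half-branches of lowest energy.

Thus every $N_*>0$ has a punctured neighborhood in which $\mathcal M_N$ has the asserted form. The values where this form fails cannot accumulate, and they define $D$.

Finally, on a branch $e'=\mu$. The concave function $f=e/N$ has $f'=-W/2N^2$. Hence $\mu'=2f'+Nf''\le-W/N^2$. ∎

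For small $N$, the bound $e(N)<\mu_0N$ gives $\|\phi_x\|_2^2=O(N)$, and so $\|\phi\|_\infty^2=O(N)$. Equation (3) gives $0<\mu_0-\mu\le\|\phi\|_\infty^2$. The minimizers therefore emerge from the edge of the linear spectrum, which is the defining property of the "−" family of Ref. [2].

***Stability of moving solitons.*** The following is our main result.

**Theorem 3.** *Let $\alpha,\Delta,N>0$, let $\kappa$ and $v$ be arbitrary, and let $\phi\in\mathcal M_N$.*

*(a) The linearization at $\phi$ has no exponentially growing mode. A solution that starts close enough to $\phi$ in $H^1$ stays arbitrarily close to the set of minimizers for all time.*

*(b) Let $N\notin D(v)$. For every $\epsilon>0$ there is $\eta>0$ with the following property. If $\|u(0)-\phi\|_{H^1}<\eta$, then there are functions $\gamma(t)$ and $y(t)$ such that, for all real $t$,*

$$
\|u(t)-e^{i\gamma(t)}\phi(\cdot-y(t))\|_{H^1}<\epsilon,\qquad|y(t)|\le\epsilon|t|. \tag{9}
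$$

In the laboratory frame the perturbed soliton is located at $vt+y(t)$. Neither its shape nor its mean velocity degrades, however many periods of the helix it crosses.

*Proof.* (a) The linearized equation $w_t=-iLw$ conserves $\langle\phi,w\rangle$ and $\langle Lw,w\rangle$. A growing mode tends to zero as $t\to-\infty$, so both quantities vanish on it.

Minimality at fixed $N$ makes $L$ nonnegative on $\{\langle\phi,w\rangle=0\}$. Hence $Lw$ is a real multiple of $\phi$, and $w_t$ is a real multiple of $i\phi$. Integrating from $t=-\infty$, the same holds for $w$. Then $Lw=0$, so $w$ is constant in time and must vanish.

For the second claim we argue as in Ref. [9]. If $u_n(0)\to\phi$, then for any times $t_n$ the conservation laws show that $u_n(t_n)$ satisfies the hypotheses of (C). Its distance to the set of minimizers therefore tends to zero.

(b) By Theorem 2, the minimizers form finitely many orbits under translations and phase rotations. For $\phi,\tilde\phi\in\mathcal M_N$, positivity of the Fourier transforms gives

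$$
\|e^{i\gamma}\phi(\cdot-y)-\tilde\phi\|_{H^1}\ge\|\phi-\tilde\phi\|_{H^1}.
$$

So distinct orbits are a positive distance apart. By (a) and continuity in time, $u(t)$ stays arbitrarily close to the orbit of $\phi$ if $\eta$ is small.

To control the position, choose $\epsilon_1\le\epsilon$ such that $\|e^{i\gamma}\phi(\cdot-y)-\phi\|_{H^1}<2\epsilon_1$ implies $|y|<\epsilon$. By continuous dependence on initial data, there is $\epsilon_2\le\epsilon_1$ such that data within $\epsilon_2$ of $\phi$ stay within $\epsilon_1$ of $e^{-i\mu t}\phi$ for $|t|\le1$.

Take $\eta$ so small that, at every integer time $n$, $u(n)$ is within $\epsilon_2$ of some $e^{i\gamma_n}\phi(\cdot-y_n)$, with $y_0=0$. The symmetries of Eq. (2) then give $|y_{n+1}-y_n|<\epsilon$. For each $t$, let $n$ be $t$ rounded toward zero. Then (9) holds with $y(t)=y_n$ and $\gamma(t)=\gamma_n-\mu(t-n)$. ∎

***A second moving soliton.*** Put $\omega=-\mu-k^2/2$ and $B=\sqrt{\delta^2+b^2}$.

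**Theorem 4.** *For every $v$ and every $\mu$ with $\omega\ge\frac92B$, Eq. (3) has a $\mathcal{PT}$-symmetric solution with $S^2<W<2S^2$.*

Such a solution is not a ground state, and its action is smaller than that of two distant ground states.

*Proof.* We have

$$
Q=\tfrac12\|(e^{ikx\sigma_3}u)_x\|_2^2+\omega N+\langle u,(\delta\sigma_3-b\sigma_1)u\rangle .
$$

For scalar functions and $\nu>0$, the infimum of $(\frac12\|f'\|_2^2+\nu\|f\|_2^2)/\|f\|_4^2$ equals $C\nu^{3/4}$ with a constant $C$. It is attained at $f_\nu=\mathrm{sech}(\sqrt{2\nu}\,x)$. Taking $f=|u|$ gives $S\ge C(\omega-B)^{3/4}$.

On the circle $f_{\omega+B}\,e^{-ikx\sigma_3}e_\theta\in X$, $0\le\theta\le2\pi$, we have

$$
Q/\sqrt W\le C(\omega+B)^{3/4}<\sqrt2\,S, \tag{10}
$$

because $(\omega+B)/(\omega-B)\le11/7<2^{2/3}$.

On the sphere $\{u\in X:Q=1\}$, define $c_j=\sup_K\min_KW$. The supremum is over compact sets $K=-K$ of Krasnoselskii genus at least $j$. Then $c_1=1/S^2$. The normalized circle has genus two, so (10) gives $c_2>1/(2S^2)$.

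We use the Lusternik-Schnirelmann theorem [18]. If the Palais-Smale condition holds at the level $c_2$, then $c_2$ is a critical value. If in addition $c_2=c_1$, there are infinitely many critical points at that level.

To check the condition, divide a Palais-Smale sequence by $\sqrt{c_2}$. This gives approximate solutions $w_n\in X$ of Eq. (3), for which $Q(w_n)$ and $W(w_n)$ tend to $1/c_2<2S^2$. A weak limit $w$ solves Eq. (3), so $Q(w)=W(w)$. For $r_n=w_n-w$, both $Q(r_n)$ and $W(r_n)$ therefore tend to the same number $\ell<2S^2$. Moreover $r_n(0)\to0$.

If $r\in X$ vanishes at $x=0$, applying (4) to each half-line gives $Q(r)\ge\sqrt2\,S\sqrt{W(r)}$. Using this for $r=r_n-r_n(0)e^{-|x|}$, we obtain $\ell\ge\sqrt{2\ell}\,S$. Hence $\ell=0$, and the convergence is strong.

By Theorem 1, $X$ contains only finitely many ground states, so $c_2<c_1$. A critical point at level $c_2$, divided by $\sqrt{c_2}$, is the required solution. ∎

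***Spin of moving solitons.*** An inversion of the populations with increasing velocity was observed numerically in Ref. [2]. An exact law holds for the spin projection on the local SO axis,

$$
M=\langle\phi,\sigma_3\phi\rangle=\frac1k\int\Psi^\dagger[\alpha A(x)-\kappa\sigma_3]\Psi\,dx .
$$

At fixed $N$, the value of $M$ on minimizers decreases strictly with $v$, and it changes sign at

$$
v_c=\frac{\kappa\Delta}{2(\alpha^2+\kappa^2)} .
$$

To see this, let $\phi$ and $\tilde\phi$ be minimizers at $\delta<\tilde\delta$. Using each as a trial function for the other problem gives $\tilde M\le M$. Equality would make $\phi$ a minimizer of both problems. Then Eq. (3) would give $(\tilde\delta-\delta)\sigma_3\phi=(\tilde\mu-\mu)\phi$, which is impossible because both components of $\phi$ are nonzero.

The map $u(x)\mapsto\sigma_1u(-x)$ reverses both $\delta$ and $M$. Hence $M\delta<0$ whenever $\delta\ne0$, and $\delta=0$ corresponds to $v=v_c$.

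To conclude, a helicoidal condensate with any Zeeman splitting carries linearly stable, freely moving solitons at every velocity and every atom number. For each velocity, and all atom numbers outside a discrete set, every energy minimizer is nonlinearly stable for infinite time. We have not proved that the minimizer is unique or that the exceptional set $D$ is empty. We have also not determined the stability of the soliton of Theorem 4, or shown that it belongs to the "+" family computed in Ref. [2].

---

**References**

[1] Y. V. Kartashov, B. A. Malomed, and L. Torner, Rev. Mod. Phys. **83**, 247 (2011).

[2] Y. V. Kartashov and V. V. Konotop, Phys. Rev. Lett. **118**, 190401 (2017); arXiv:1709.07017.

[3] Y. V. Kartashov, V. V. Konotop, M. Modugno, and E. Ya. Sherman, Phys. Rev. Lett. **122**, 064101 (2019).

[4] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

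[5] V. Achilleos, D. J. Frantzeskakis, P. G. Kevrekidis, and D. E. Pelinovsky, Phys. Rev. Lett. **110**, 264101 (2013); Y. Xu, Y. Zhang, and B. Wu, Phys. Rev. A **87**, 013614 (2013).

[6] X.-X. Li *et al.*, Phys. Rev. E **104**, 034214 (2021).

[7] J. He and J. Lin, arXiv:2305.17950; Y. V. Kartashov, V. V. Konotop, and D. A. Zezyulin, arXiv:2603.16433.

[8] W. Bao and Y. Cai, arXiv:1407.5815.

[9] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[10] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987); **94**, 308 (1990).

[11] E. Lenzmann and J. Sok, arXiv:1805.06294; L. Bugiera, E. Lenzmann, A. Schikorra, and J. Sok, arXiv:1908.06771; L. Bugiera, E. Lenzmann, and J. Sok, arXiv:1908.06774.

[12] S. Dovetta, E. Serra, and P. Tilli, arXiv:2107.08655; L. Jeanjean and S.-S. Lu, arXiv:2108.04142.

[13] O. Lopes, J. Differential Equations **124**, 378 (1996).

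[14] D. Garrisi and V. Georgiev, arXiv:1605.09095; *An analytic branch and uniqueness of normalized ground states for a nonlinear Schrödinger equation*, arXiv:2612.46159.

[15] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

[16] H. Brezis and E. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[17] B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation* (Princeton University Press, 2003); S. G. Krantz and H. R. Parks, *A Primer of Real Analytic Functions*, 2nd ed. (Birkhäuser, Boston, 2002).

[18] A. Szulkin, Ann. Inst. H. Poincaré Anal. Non Linéaire **5**, 119 (1988).
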